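\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\title[Sharp bounds for non-solutions]{Sharp bounds for non-solutions to mixed equations in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\newcommand{\ov}[2]{\langle #1,#2\rangle}
\newcommand{\cW}{\mathcal W}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated acylindrically hyperbolic group with trivial finite radical, whose balls have exponential growth rate $h$. We show that a mixed equation computable with $n$ multiplications has a non-solution of length at most $(1+o(1))h^{-1}\log n$, and that the constant is optimal. This determines the MIF growth of $G$ asymptotically to within a factor of $2$. The shortest common non-solution to all equations of length at most $n$ has length $(1+o(1))n$, and for random walks there is a sharp threshold given by the entropy. We also answer a question of Bradford and Sisto by constructing a selfless group with linear selfless-ness function, which is best possible, and an acylindrically hyperbolic one with function $O(n\log\log n)$.
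\end{abstract}

\maketitle

\section{Introduction}

A \emph{mixed equation} over a group $G$ is a non-trivial element $w(x)$ of $G\ast\langle x\rangle$, and $g\in G$ is a \emph{non-solution} if $w(g)\neq e$. The group is \emph{mixed-identity free} (MIF) when every mixed equation has a non-solution. By work of Hull and Osin \cite{HO}, acylindrically hyperbolic groups with trivial finite radical have this property.

The length of the shortest non-solution was studied in \cite{Br,BST,AGKP}. Its order of magnitude was found by Bradford and Sisto \cite{BS} for acylindrically hyperbolic groups and by Avni and Gelander \cite{AG} for linear groups, while Lodha \cite{Lo} showed that no bound holds for all finitely generated MIF groups. The subject of this paper is the leading constant, which \cite{BS} leaves unspecified.

In Sections 1 and 2, $G$ is an acylindrically hyperbolic group with trivial finite radical and $S$ is an arbitrary finite generating set. We write $|g|$ for word length, $B(r)$ for the ball of radius $r$, and
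$$h=\lim_{r\to\infty}\frac{\log|B(r)|}{r}>0.$$
Lengths of equations are measured with respect to $S\cup\{x\}$.

\subsection{MIF growth}
The \emph{MIF growth} $\mathcal M(n)$ is the least $r$ such that every equation of length at most $n$ has a non-solution in $B(r)$. The main theorem of \cite{BS} is that $\mathcal M(n)=O(\log n)$.

We also use a second measure of equations. The \emph{size} of $w$ is the least number of multiplications needed to compute it from $S\cup\{x\}$, where any element already obtained, or its inverse, may be reused. Size is at most length, and can be exponentially smaller. Define $\mathcal C(n)$ like $\mathcal M(n)$, with size in place of length, so that $\mathcal M\leq\mathcal C$.

\begin{thm}\label{thm:main}
As $n\to\infty$,
$$\Big(\frac12-o(1)\Big)\frac{\log n}{h}\ \leq\ \mathcal M(n)\ \leq\ \mathcal C(n)\ =\ \big(1+o(1)\big)\frac{\log n}{h}.$$
\end{thm}

The new content is the upper bound. The lower bounds come from iterated commutators, like the logarithmic lower bound of \cite[Theorem 1.9]{Br}. We have not been able to close the factor of $2$ for $\mathcal M$; see Question \ref{qu:half}.

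The upper bound depends on an equation only through the following data. Write $w$ in reduced form,
\begin{equation}\label{eq:reduced}
w=c_0x^{\epsilon_1}c_1\cdots x^{\epsilon_q}c_q ,
\end{equation}
where $c_s\in G$, $\epsilon_s=\pm1$, and $c_s\neq e$ whenever $\epsilon_s=-\epsilon_{s+1}$. For $1\leq s\leq q$, the $s$th \emph{corner} of $w$ is the pair $(u,v)\in G\times G$ such that $c_{s-1}x^{\epsilon_s}c_s=(uxv)^{\epsilon_s}$. A family of equations, possibly infinite, \emph{has at most $k$ corners} if the corners of its members form a set of cardinality at most $k$.

\begin{thm}\label{thm:corners}
Let $\varepsilon>0$. For all sufficiently large $k$, every family of mixed equations with at most $k$ corners has a common non-solution of length at most $(1+\varepsilon)h^{-1}\log k$. The constant $h^{-1}$ cannot be lowered, even for a single equation.
\end{thm}

For random walks the growth rate is replaced by entropy. As in \cite{BS}, a probability measure $\mu$ is \emph{admissible} if its support is finite and generates $G$ as a semigroup. Let $h_\mu=\lim_m H(\mu^{*m})/m>0$ be its asymptotic entropy.

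\begin{thm}\label{thm:random}
Let $(x_m)$ be the random walk driven by an admissible measure $\mu$, and let $\varepsilon>0$.
\begin{itemize}
\item[(i)] If $\cW_m$ is a family of mixed equations with at most $e^{(h_\mu-\varepsilon)m}$ corners, then
$$\mathbb P[\,w(x_m)\neq e\text{ for all }w\in\cW_m\,]\to1.$$
\item[(ii)] For large $m$ there are mixed equations $w_m$, with at most $e^{(h_\mu+\varepsilon)m}$ corners and of length at most $e^{(2h_\mu+\varepsilon)m}$, such that $\mathbb P[w_m(x_m)=e]\to1$.
\end{itemize}
\end{thm}

In particular, for an equation of length $n\to\infty$, a walk of length $\lceil C\log n\rceil$ gives a non-solution with probability tending to $1$ as soon as $C>1/h_\mu$. This sharpens \cite[Theorem 1.2]{BS}.

We follow \cite{BS} in certifying that $w(g)\neq e$ by a concatenation argument in a hyperbolic space, and in using that a random geodesic has little overlap with its translates. The argument of \cite{BS} requires every constant to cancel only a small fraction of $g$, and this loses a multiplicative factor. We allow almost all of $g$ to cancel, and ask only that one short piece survive at each occurrence of $x$. The piece may depend on the occurrence. If no piece survives, then $g$ is nearly determined by the corresponding corner.

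\subsection{Simultaneous non-solutions}
Let $W_n$ be the set of mixed equations whose constants $c_s$ all lie in $B(n)$. By \cite[Corollary 1.4]{BS}, the members of $W_n$ have a common non-solution of length $O(n)$. The exact constant turns out to depend on neither $G$ nor $S$.

\begin{coroll}\label{cor:simult}
The shortest common non-solution to all mixed equations of length at most $n$ has length $(1+o(1))n$. The shortest common non-solution to all members of $W_n$ has length $(2+o(1))n$.
\end{coroll}

Common non-solutions are closely related to the selfless-ness of \cite{AGKP}. Bradford and Sisto obtain a quadratic selfless-ness function for $G$, and ask whether any group does better \cite[Question 3.5]{BS}. In Section \ref{sec:self} we show that the optimal, linear, rate is attained by some group, and that an acylindrically hyperbolic group can come within a factor $\log\log n$ of it.

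\section{Proofs}

Fix a non-elementary acylindrical action of $G$ on a hyperbolic Cayley graph $X$ \cite{Os}, and a basepoint $o$. Rescale $X$ so that $d(o,go)\leq|g|$ for all $g$. Choose $\delta>0$ so that Gromov products satisfy
\begin{equation}\label{eq:hyp}
(p|q)_y\geq\min\{(p|z)_y,(z|q)_y\}-\delta .
\end{equation}

A \emph{segment} is an ordered pair $\alpha=(y,z)$ of points of $X$, and $|\alpha|=d(y,z)$. Put $\sigma(g)=(o,go)$. The function $\beta_\alpha(p)=(p|z)_y$ takes values in $[0,|\alpha|]$ and records where $p$ projects to $\alpha$. The \emph{overlap} of $\alpha$ with $(p,q)$ is the cross-ratio
$$\ov{\alpha}{(p,q)}=\beta_\alpha(q)-\beta_\alpha(p)=\tfrac12\big(d(y,q)+d(z,p)-d(y,p)-d(z,q)\big).$$
It is symmetric, $G$-invariant, additive under concatenation, and $1$-Lipschitz in each of the four points. It changes sign when a segment is reversed. In a tree it is the signed length of the intersection of the two segments.

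Our first lemma says that segments which barely overlap each other must occupy different parts of any segment that they all overlap.

\begin{lem}\label{lem:pack}
Let $\lambda>\eta+4\delta$, let $\gamma$ be a segment, and let $(\alpha_i)_{i\in I}$ be segments with $|\ov{\alpha_i}{\gamma}|\geq2\lambda$ for all $i$ and $|\ov{\alpha_i}{\alpha_j}|\leq\eta$ for $i\neq j$. If each $\alpha_i$ has an endpoint at which $\beta_\gamma\leq R$, then $|I|\leq R/\lambda+2$.
\end{lem}

\begin{proof}
Write $\beta=\beta_\gamma$, and orient $\alpha_i=(y_i,z_i)$ so that $\beta(z_i)\geq\beta(y_i)+2\lambda$. Let $t_i$ be the least multiple of $\lambda$ with $t_i\geq\beta(y_i)$. Then $\beta(z_i)\geq t_i+\lambda$, and $t_i$ takes at most $R/\lambda+2$ values. Suppose that $t_i=t_j=t$ with $i\neq j$ and $\beta(y_i)\leq\beta(y_j)$. For Gromov products at the initial point of $\gamma$, \eqref{eq:hyp} gives
\begin{gather*}
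(y_i|y_j)\geq\beta(y_i)-\delta,\qquad (z_i|z_j)\geq t+\lambda-\delta,\\
(y_i|z_j)\leq\beta(y_i)+\delta,\qquad (z_i|y_j)\leq t+\delta .
\end{gather*}
Hence $\ov{\alpha_i}{\alpha_j}=(y_i|y_j)+(z_i|z_j)-(y_i|z_j)-(z_i|y_j)\geq\lambda-4\delta>\eta$, a contradiction.
\end{proof}

Next we describe the elements among which we look for non-solutions.

\begin{defn}
A list $f_1,\dots,f_N$ in $G$ is \emph{$(\ell,\eta)$-separated} if $|\sigma(f_i)|\geq\ell$ for all $i$, and $|\ov{\sigma(f_i)}{c\sigma(f_j)}|\leq\eta$ for all $i,j$ and $c\in G$, except when $i=j$ and $c=e$.

An element $g$ is \emph{$(M,\ell,L)$-marked} if it has a factorisation
$$g=a_0f_1a_1\cdots f_Ma_M$$
with all factors in $B(L)$ such that, for $\eta=\ell/(100M)$, the list $f_1,\dots,f_M$ is $(\ell,\eta)$-separated and $|\ov{\sigma(f_i)}{c\sigma(a_j)}|\leq\eta$ for all $i,j$ and $c\in G$.
\end{defn}

When discussing marked elements we always assume $\ell>\max\{10,100\delta\}$, put $R=(2M+1)L$, and fix one factorisation of each element. The partial products of the factorisation, applied to $o$, are the vertices of a path $P_g$ from $o$ to $go$ made of $2M+1$ segments. Its \emph{markers} are the segments $\alpha_i=p_i\sigma(f_i)$, where $p_i=a_0f_1\cdots a_{i-1}$. A marker has overlap at most $\eta$, in absolute value, with every other segment of $P_g$, and with every segment of $cP_g$ for $c\neq e$. By additivity,
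\begin{equation}\label{eq:cross}
\ov{\alpha_i}{\sigma(g)}\geq\ell-2M\eta>\ell/5 .
\end{equation}
Lemma \ref{lem:pack} with $\lambda=\ell/10$ shows that, for each $z\in G$ and each member $f$ of an $(\ell,\eta)$-separated list,
\begin{equation}\label{eq:few}
\#\{p\in B(R):|\ov{p\sigma(f)}{\sigma(z)}|\geq\ell/5\}\leq R+2 .
\end{equation}

A pair $(u,v)$ \emph{covers} $\alpha_i$ \emph{from the left} if $|\ov{\alpha_i}{\sigma(u^{-1})}|\geq\ell/5$, and \emph{from the right} if $|\ov{\alpha_i}{g\sigma(v)}|\geq\ell/5$. Informally, $f_i$ is then partly cancelled in the product $ugv$. The following lemma plays the role of the concatenation lemma in \cite{BS}.

\begin{lem}\label{lem:concat}
If $g$ is marked and $w$ is a mixed equation with $w(g)=e$, then some corner of $w$ covers every marker of $g$, each from the left or from the right.
\end{lem}

\begin{proof}
Write $w$ as in \eqref{eq:reduced}; necessarily $q\geq1$. Suppose that each corner leaves some marker uncovered. Reading $w(g)$ gives a path from $o$ to $w(g)o$, in which translates of the segments $\sigma(c_s)$ alternate with translates $b_1P_g,\dots,b_qP_g$, traversed forwards or backwards according to $\epsilon_s$. If $(u,v)$ is the $s$th corner, then the two segments adjacent to $b_sP_g$ are $b_s\sigma(u^{-1})$ and $b_sg\sigma(v)$, up to orientation.

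We have $b_s\neq b_{s+1}$. Indeed, if $\epsilon_s=-\epsilon_{s+1}$, then $b_s^{-1}b_{s+1}$ is conjugate to $c_s\neq e$. If $\epsilon_s=\epsilon_{s+1}$ and $b_s=b_{s+1}$, then the segment corresponding to $c_s$ joins the two ends of $b_sP_g$, and the $s$th corner covers every marker by \eqref{eq:cross}.

Let $\gamma_s=(y_s,z_s)$ be the $b_s$-translate of a marker not covered by the $s$th corner, oriented in the direction of travel. Put $\beta_s=\beta_{\gamma_s}$ and $\theta=\ell/4$. A vertex of $b_{s\pm1}P_g$ is joined to the corresponding end of $\gamma_s$ by one segment coming from a constant and at most $4M+1$ other segments. The absolute values of their overlaps with $\gamma_s$ add up to at most $\ell/5+(4M+1)\eta\leq\theta$. Therefore
$$\beta_{s+1}(y_s)\leq\theta,\qquad\beta_s(y_{s+1})\geq3\theta\qquad(1\leq s<q),$$
and in the same way $\beta_1(o)\leq\theta$ and $\beta_q(w(g)o)\geq3\theta$.

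We show by induction that $\beta_s(o)\leq\theta+\delta$. Given this for some $s<q$, \eqref{eq:hyp} yields
$$\theta+\delta\geq\min\{(o|y_{s+1})_{y_s},\ \beta_s(y_{s+1})\}-\delta,$$
so $(o|y_{s+1})_{y_s}\leq\theta+2\delta$. As $d(y_s,y_{s+1})\geq\beta_s(y_{s+1})\geq3\theta$, it follows that
$$(y_s|o)_{y_{s+1}}=d(y_s,y_{s+1})-(o|y_{s+1})_{y_s}\geq2\theta-2\delta>\theta+\delta.$$
Now $\theta\geq\beta_{s+1}(y_s)\geq\min\{(y_s|o)_{y_{s+1}},\beta_{s+1}(o)\}-\delta$ forces $\beta_{s+1}(o)\leq\theta+\delta$.

Thus $\beta_q(o)<\beta_q(w(g)o)$, contradicting $w(g)=e$.
\end{proof}

It follows that each corner accounts for few marked solutions. This is the key estimate of the paper.

\begin{lem}\label{lem:count}
If $\cW$ has at most $k$ corners, then at most $3k(R+2)^2|B(L)|^3$ of the $(M,\ell,L)$-marked elements solve some equation in $\cW$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:concat} it is enough to fix $(u,v)$ and count the marked $g$ all of whose markers it covers. Write $g=p_iq_i$, where $q_i=f_ia_i\cdots f_Ma_M$. If $\alpha_i$ is covered from the left, then by \eqref{eq:few} there are at most $R+2$ possibilities for $p_i$, given $f_i$. If it is covered from the right, then $|\ov{q_i^{-1}\sigma(f_i)}{\sigma(v)}|\geq\ell/5$, so there are at most $R+2$ possibilities for $q_i$, given $f_i$.

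Let $i$ be the largest index such that $\alpha_i$ is covered from the left, with $i=0$ if there is none. If $0<i<M$, then $\alpha_{i+1}$ is covered from the right and $g=p_if_ia_iq_{i+1}$. Choosing $f_i,a_i,f_{i+1}$, and then $p_i$ and $q_{i+1}$, gives at most $|B(L)|^3(R+2)^2$ elements; the value of $i$ need not be recorded. The cases $i=0$, where $g=a_0q_1$, and $i=M$, where $g=p_Mf_Ma_M$, satisfy the same bound.
\end{proof}

To produce marked elements we use three known facts about random walks.

\begin{thm}\label{thm:known}
Let $(x_m)$ be driven by an admissible measure $\mu$, and let $\gamma_m$ be a geodesic from $o$ to $x_mo$.
\begin{itemize}
\item[(a)] \cite{MT1} There is $D>0$ such that $d(o,x_mo)/m\to D$ almost surely.
\item[(b)] \cite[Lemma 2.13]{AH}, building on \cite{MS,MT2}. For all $\kappa,K>0$, the probability that there are $c\neq e$ and a subsegment $\gamma'\subseteq\gamma_m$ of length at least $\kappa m$ with $c\gamma'\subseteq N_K(\gamma_m)$ tends to $0$.
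\item[(c)] \cite{De,KV} Almost surely $-\frac1m\log\mu^{*m}(x_m)\to h_\mu$.
\end{itemize}
\end{thm}

Part (b) is where the triviality of the finite radical is used.

\begin{lem}\label{lem:blocks}
Fix $N\geq1$ and $\kappa>0$, and put $t_i=\lfloor im/N\rfloor$. With probability tending to $1$, the list $f_i=x_{t_{i-1}}^{-1}x_{t_i}$, $1\leq i\leq N$, is $(Dm/(2N),\kappa m)$-separated.
\end{lem}

\begin{proof}
Let $\alpha_i=(x_{t_{i-1}}o,x_{t_i}o)$, a translate of $\sigma(f_i)$. By (a),
$$d(x_{t_i}o,x_{t_j}o)=D|t_i-t_j|+o(m)$$
in probability, for all $i,j$. This gives the lower bound on $|\alpha_i|$, and shows that $\ov{\alpha_i}{\alpha_j}=o(m)$ for $i\neq j$. It also shows that $(o|x_mo)_{x_{t_i}o}=o(m)$, so each $x_{t_i}o$ is within $o(m)$ of $\gamma_m$.

It remains to exclude that $|\ov{\alpha_i}{c\alpha_j}|>\kappa m$ for some $i,j$ and $c\neq e$. In that case, moving endpoints onto $\gamma_m$, we get subsegments $\gamma',\gamma''$ of $\gamma_m$ with $|\ov{\gamma'}{c\gamma''}|\geq\kappa m/2$. Approximating the four endpoints by a tree, we see that $c\gamma''$ has a subsegment of length at least $\kappa m/2-K$ in $N_K(\gamma')$, where $K$ depends only on $\delta$. By (b), this has probability tending to $0$.
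\end{proof}

The last lemma compares size with corners, and supplies the equations used for the lower bounds.

\begin{lem}\label{lem:comm}
An equation of size at most $n$ has at most $2n+1$ corners. For every non-empty $T\subseteq B(r)$, $r\geq1$, there is a mixed equation solved by all elements of $T$, of size $O(r|T|)$ and of length at most $4|T|^2(r+3)$.
\end{lem}

\begin{proof}
The elements $w$ and $w^{-1}$ have the same corners. The reduced form of $ww'$ consists of an initial part of that of $w$, a single constant, and a final part of that of $w'$. So each multiplication creates at most two new corners, and the first claim follows.

For the second, fix $s\in S\setminus\{e\}$. If $w,w'$ are non-trivial, then $[w,tw't^{-1}]$ is non-trivial for some $t\in\{e,s,x\}$. To see this, note that in the Bass--Serre tree of $G\ast\langle x\rangle$ a non-trivial element has either a unique fixed vertex or an axis, and commuting non-trivial elements have the same one. If all three commutators were trivial, then $s$ and $x$ would both preserve the vertex or axis of $w'$. But they fix no common vertex, and $x$ preserves no line.

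List the equations $xg^{-1}$, $g\in T$, with repetitions so that there are $2^d<2|T|$ of them. Pair them up, replace each pair by a non-trivial commutator as above, and repeat until one equation remains. It is solved by every element of $T$. Each commutator costs boundedly many multiplications, and each round changes a length bound $l$ into $4l+4$. The final length is thus at most $4^d(r+3)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random}}
Let the support of $\mu$ lie in $B(\Lambda)$. Fix $M$ with $3\Lambda\log(2|S|+1)<\varepsilon M/3$, and set $\ell=Dm/(2M)$ and $L=\Lambda\lceil m/M\rceil$. Apply Lemma \ref{lem:blocks} with $N=M$ and $\kappa=D/(200M^2)$. With probability tending to $1$, the element $x_m=f_1\cdots f_M$ is $(M,\ell,L)$-marked, with all $a_i=e$.

By Lemma \ref{lem:count}, for large $m$ at most $e^{(h_\mu-\varepsilon/2)m}$ marked elements solve an equation in $\cW_m$. By Theorem \ref{thm:known}(c), the probability that $x_m$ lies in a given set of this cardinality tends to $0$. This proves (i).

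For (ii), let $T_m=\{g:\mu^{*m}(g)\geq e^{-(h_\mu+\varepsilon/3)m}\}$. Then $T_m\subseteq B(\Lambda m)$ and $|T_m|\leq e^{(h_\mu+\varepsilon/3)m}$, and $\mathbb P[x_m\in T_m]\to1$ by (c). Now apply Lemma \ref{lem:comm} to $T_m$.\qed

\subsection{Proof of Theorem \ref{thm:corners}}
We need marked elements that grow at nearly the full rate $h$. We obtain them by inserting short markers between arbitrary elements of a ball, a device familiar from work on growth such as \cite{Ya,FS}.

Apply Lemma \ref{lem:blocks} to the uniform measure on $S\cup S^{-1}$, with $m=N\lceil2\ell/D\rceil$, and put $C=3/D$. We find that for all $N$ and $\kappa>0$, and all sufficiently large $\ell$, the ball $B(C\ell)$ contains an $(\ell,\kappa\ell)$-separated list of $N$ elements. It matters that $C$ does not depend on $N$ or $\kappa$.

Fix $M\geq4$ and an integer $N\geq(M+1)(200CM^2+2)+M$. For a large integer $L$, set $\ell=L/(CM)$ and $\eta=\ell/(100M)$. Let $F\subseteq B(L/M)$ be an $(\ell,\eta/3)$-separated list of $N$ elements. Given $a\in B(L)$, call $f\in F$ \emph{bad for $a$} if some translate of $\sigma(f)$ has overlap with $\sigma(a)$ exceeding $\eta$ in absolute value. Choose one such translate for each bad $f$ and apply Lemma \ref{lem:pack} with $\lambda=\eta/2$. Since $\beta_{\sigma(a)}\leq L$, at most $2L/\eta+2=200CM^2+2$ elements are bad for $a$.

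Hence, for every $(a_0,\dots,a_M)\in B(L)^{M+1}$, we can choose distinct $f_1,\dots,f_M\in F$ that are bad for no $a_j$. The product $g=a_0f_1a_1\cdots f_Ma_M$ is $(M,\ell,L)$-marked and lies in $B((M+2)L)$.

Few tuples give the same $g$. There are at most $N^M$ choices of $f_1,\dots,f_M$. Given these and $g$, each $p_i$ has at most $R+2$ possible values, by \eqref{eq:cross} and \eqref{eq:few}. These data determine the $a_j$. So $B((M+2)L)$ contains at least
$$\frac{|B(L)|^{M+1}}{N^M(R+2)^M}$$
marked elements. By Lemma \ref{lem:count}, one of them is a common non-solution provided that
$$k<\frac{|B(L)|^{M-2}}{3N^M(R+2)^{M+2}}.$$
Submultiplicativity gives $|B(L)|\geq e^{hL}$, and the denominator is polynomial in $L$. For large $L$ the inequality therefore holds whenever $k\leq e^{h(M-3)L}$. Taking $L=\lceil\log k/(h(M-3))\rceil$, we get a common non-solution of length at most
$$\frac{M+2}{M-3}\cdot\frac{\log k}{h}+M+2 .$$
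As $M$ is arbitrary, the upper bound follows.

For optimality, Lemma \ref{lem:comm} with $T=B(r)$ gives an equation with at most $e^{(h+o(1))r}$ corners and no non-solution in $B(r)$.\qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:simult}}
The upper bound on $\mathcal C(n)$ follows from Theorem \ref{thm:corners} and the first part of Lemma \ref{lem:comm}. The equation just used has size at most $e^{(h+o(1))r}$ and length at most $e^{(2h+o(1))r}$, which gives the two lower bounds.

A corner $(u,v)$ of an equation of length at most $n$ satisfies $|u|+|v|\leq n$. The number of such pairs is at most $\sum_{i=0}^n|B(i)||B(n-i)|=e^{(h+o(1))n}$. Similarly, $W_n$ has at most $|B(n)|^2=e^{(2h+o(1))n}$ corners. Theorem \ref{thm:corners} now gives the upper bounds in the corollary. Conversely, each $g\in B(n-1)$ solves the equation $xg^{-1}$, and each element of $B(2n)$ solves $uxv$ for some $u,v\in B(n)$.\qed

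\begin{rmrk}
The upper bound in Theorem \ref{thm:main} needs no assumption on the finite radical $K$, if we restrict to equations that have a non-solution. Indeed, $G/K$ is acylindrically hyperbolic with trivial finite radical \cite{Hu}, and has the same growth rate. If $w$ has non-trivial image in $(G/K)\ast\langle x\rangle$, we lift a non-solution from $G/K$. Otherwise $w$ is a product of conjugates of elements of $K$. Then $w(g)$ depends only on the automorphism of $K$ induced by $g$, so there is a non-solution of bounded length.
\end{rmrk}

The gap in Theorem \ref{thm:main} arises because the equation of Lemma \ref{lem:comm} has length quadratic in $|T|$. For the analogous problem of a word that becomes trivial when any one of $N$ free generators is deleted, Gartside and Greenwood \cite{GG} showed that quadratic length is necessary. The elements of a ball are far from being free generators, and we do not know the answer to the following even for free groups.

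\begin{qu}\label{qu:half}
Is $\mathcal M(n)=\big(\frac12+o(1)\big)h^{-1}\log n$?
\end{qu}

\section{Selfless-ness}\label{sec:self}

We now let $G$ be any infinite group with finite generating set $S$. The following is the quantitative form, used in \cite{BS}, of a notion from \cite{AGKP}.

\begin{defn}
Let $\liminf f(n)^{1/n}=1$. The group $G$ is \emph{$f$-selfless} if for each $n$ there is a retraction $G\ast\langle x\rangle\to G$ which maps the ball of radius $n$ injectively into $B(f(n))$.
\end{defn}

Necessarily $f(n)\geq n$. The bound $f(n)=O(n^2)$ of \cite{BS} is optimal for non-abelian free groups with a free basis. Indeed, the image $g$ of $x$ has $|g|>n$, and $gs$ is a cyclically reduced word for a suitable letter $s$, so the image of $(xs)^{\lfloor n/2\rfloor}$ has length at least $n\lfloor n/2\rfloor$. In general, however, one can do much better.

\begin{thm}\label{thm:self}
\begin{itemize}
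\item[(i)] There is a $3$-generated group which is $f$-selfless with $f(n)=O(n)$.
\item[(ii)] There is a $3$-generated acylindrically hyperbolic group with trivial finite radical which is $f$-selfless with $f(n)=O(n\log\log n)$.
\end{itemize}
\end{thm}

The first construction shortens exponentially many elements by equating them with small cancellation words, as in Olshanskii's work on distortion \cite{Ol}. The relators of the second are modelled on those of Rips \cite{Ri}.

In both, $S=\{a,b,c\}$. A \emph{block} is a non-empty positive word in $b,c$, and a \emph{code word of width $l$} is a word
$$U=aB_1aB_2\cdots aB_{1000}\,a$$
in which the $B_j$ are blocks of length $l$. Within each construction no block is used twice. A subword of $U$ containing two letters $a$ contains some $aB_ja$, and this determines $U$ and the position of the subword. Any other subword of $U$ has length at most $2l+1<|U|/500$.

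\subsection{Proof of Theorem \ref{thm:self}(i)}
For each power of two $n$ take a letter $x_n$. For each non-empty reduced word $w$ of length at most $n$ in $a,b,c,x_n$, choose a code word $U_{n,w}$ of width $20n$. There are enough blocks, since $1000\cdot9^n\leq2^{20n}$. Let
$$G=\langle\,a,b,c,x_1,x_2,x_4,\dots\mid U_{n,w}=w\ \text{ for all }n,w\,\rangle .$$
Taking $w=x_n$ shows that $S$ generates $G$. This is not a small cancellation presentation, since $w$ may contain whole relators with smaller $n$. Nevertheless, short words only need short relators.

\begin{lem}\label{lem:short}
A word $v$ that is trivial in $G$ is a consequence of the relations with $|U_{n,w}|\leq2|v|$.
\end{lem}

\begin{proof}
Take a picture for $v$, that is, the dual of a van Kampen diagram, with as few relator discs as possible and no closed arcs. The boundary of a relator disc $\Pi$ has a \emph{long side}, labelled by a code word $U_\Pi$, and a \emph{short side}, which meets at most $|U_\Pi|/100$ arcs. Code words are positive, so no arc joins a long side to itself.

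Group the arcs that join two long sides into \emph{bundles}, meaning maximal families that run side by side with nothing in between. A bundle between $\Pi$ and $\Pi'$ has at most $\min\{|U_\Pi|,|U_{\Pi'}|\}/500$ arcs. Otherwise its label contains some $aB_ja$, so $\Pi$ and $\Pi'$ are mirror images along it and can be cancelled.

Call two distinct bundles between $\Pi$ and $\Pi'$ \emph{parallel} if, together with subintervals of the two long sides, they bound a disc containing neither $\Pi$ nor $\Pi'$. Among any $V$ relator discs there are at most $6V$ pairwise non-parallel bundles. Indeed, mark the centre of each of these discs, a point of each of their short sides, and a point outside the picture. Non-parallel bundles give disjoint non-isotopic arcs on a sphere with $2V+1$ marked points, and there are at most $3(2V+1)-6$ of these.

Let $\mathcal D$ be a non-empty set of relator discs, $\Sigma=\sum_{\Pi\in\mathcal D}|U_\Pi|$, and $\mathcal E$ a set of at most two further discs. Suppose that no two bundles joining $\mathcal D$ to $\mathcal D\cup\mathcal E$ are parallel. We claim:
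\begin{itemize}
\item[$(*)$] of the $\Sigma$ arc ends on long sides in $\mathcal D$, fewer than $\Sigma/10$ lead to a long side in $\mathcal D\cup\mathcal E$ or to a short side in $\mathcal D$.
\end{itemize}
Give each of the bundles in question the weight $\min|U_\Pi|$, taken over its ends in $\mathcal D$. Let $V_t$ be the number of $\Pi\in\mathcal D$ with $|U_\Pi|\geq t$. There are no bundles of weight at least $t$ if $V_t=0$, and at most $6(V_t+2)\leq18V_t$ otherwise. Summing over $t\geq1$, the total weight is at most $18\Sigma$. So the bundles account for at most $36\Sigma/500$ arc ends. The short sides account for at most $\Sigma/100$, and $(*)$ follows.

Suppose now that there is a pair of parallel bundles, and choose one whose disc $\Delta$ is minimal under inclusion. Since bundles are maximal, the set $\mathcal D$ of relator discs in $\Delta$ is non-empty. Let $\mathcal E$ consist of the two discs joined by the pair. By minimality $(*)$ applies. But every arc leaving a long side in $\mathcal D$ stays in $\Delta$, so it is of one of the two kinds listed in $(*)$. This is a contradiction.

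We may therefore apply $(*)$ to the set of all relator discs, if there are any. At least $9\Sigma/10$ arcs reach the boundary of the picture, so $\Sigma\leq2|v|$.
\end{proof}

Let $v$ be a word of length at most $2n$ in $a,b,c,x_n$ that is trivial in $G$. By Lemma \ref{lem:short}, it follows from the relations $U_{n',w}=w$ with $n'<n$. These hold in $G$ and do not involve $x_n$. So $v$ becomes trivial in $G\ast\langle x\rangle$ when $x_n$ is replaced by $x$.

Thus the retraction $x\mapsto x_n$ is injective on the ball of radius $n$; in particular $G$ is infinite. Each non-trivial element of the image of this ball equals some $U_{n,w}$, and so has length $O(n)$. For a general radius, round up to a power of two.\qed

\subsection{Proof of Theorem \ref{thm:self}(ii)}
For $i\geq1$ choose code words $\psi_i(a)$, $\psi_i(b)$, $\psi_i(c)$, $\psi_i(x)$ of width $20+\lceil\log_2i\rceil$, and a code word $V_i$ of width $20+2^i$. At most $4000\cdot2^{l-20}+1000\leq2^l$ blocks of each length $l$ are needed, so this can be done without repeating a block. Let
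$$G=\langle\,a,b,c,t_1,t_2,\dots\mid t_i^{-1}st_i=\psi_i(s),\ t_i=V_i\quad(s\in S,\ i\geq1)\,\rangle .$$
Again $S$ generates $G$. A piece contains no subword $(aBa)^{\pm1}$ with $B$ a block, so the presentation satisfies $C'(1/100)$. By Greendlinger's lemma \cite[Chapter V]{LS}, a non-empty reduced word that is trivial in $G$ contains more than $97/100$ of a cyclic conjugate of a relator or its inverse.

Given $n\geq2$, choose $i$ with $2^{i-1}<n\leq2^i$. Write $t=t_i$ and $Y=\psi_i(x)$, and let $\phi$ be the retraction with $\phi(x)=tYt^{-1}$. A word $w$ of length at most $n$ in $S\cup\{x\}$ has image $t\psi_i(w)t^{-1}$, where $\psi_i$ is applied letter by letter. This has length at most
$$2|V_i|+n|Y|=O(n\log\log n).$$
It remains to show that $\phi(w)\neq e$ for every mixed equation $w$ of length at most $2n$. Write $w$ as in \eqref{eq:reduced}; we may assume $q\geq1$.

Represent each constant $c_j$ by a word in $S$ of length at most $2n$, and run Dehn's algorithm on it. The result $c_j'$ is reduced, contains at most half of any relator, and is empty exactly when $c_j=e$. The relator $tV_i^{-1}$ is too long ever to be used.

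Define the \emph{height} of a prefix of a word to be its exponent sum in $t$. Throughout the algorithm, all prefixes have height at most $0$ and the whole word has height $0$. Indeed, height is constant around a relator that does not involve $t$. Around $t^{-1}st\psi_i(s)^{-1}$ it is maximal at all but two vertices, so it attains its maximum on any subword longer than half of the relator. It follows that $c_j'$ neither begins with $t$ nor ends with $t^{-1}$.

Now $\phi(w)$ is represented by
$$c_0'\,tY^{\epsilon_1}t^{-1}\,c_1'\,tY^{\epsilon_2}t^{-1}\cdots tY^{\epsilon_q}t^{-1}\,c_q' .$$
Delete $t^{-1}t$ wherever $c_j'$ is empty and $0<j<q$; at such places $\epsilon_j=\epsilon_{j+1}$. The resulting word is reduced and non-empty. Let $z$ be a subword of it which is also a subword of a cyclic conjugate $r$ of a relator or its inverse. The blocks of $Y$ occur in no relator. So $z$ contains no whole copy of $Y^{\pm1}$, and it meets each copy in a word with at most one letter $a^{\pm1}$, which has length at most $|r|/100$. Hence $z$ meets at most two copies of $Y^{\pm1}$ and at most one of the $c_j'$, and
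$$|z|\leq\tfrac12|r|+\tfrac{2}{100}|r|+2<\tfrac{97}{100}|r| .$$
By Greendlinger's lemma, $\phi(w)\neq e$.

In particular $G$ is MIF, so it is not virtually cyclic and has trivial finite radical. Gruber and Sisto \cite[Theorem 1.3]{GS} proved that a group with a $C(7)$ presentation, on a possibly infinite generating set, is virtually cyclic or acylindrically hyperbolic. This completes the proof.\qed

\begin{thebibliography}{AGKP}

\bibitem[AH]{AH} C. Abbott and M. Hull, \emph{Random walks and quasi-convexity in acylindrically hyperbolic groups}, J. Topol. 14 (2021). Numbering as in arXiv:1909.10876.

\bibitem[AGKP]{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. (2025).

\bibitem[AG]{AG} N. Avni and T. Gelander, \emph{Mixed identities in linear groups -- effective version}, arXiv:2510.03492.

\bibitem[Br]{Br} H. Bradford, \emph{Quantifying lawlessness in finitely generated groups}, J. Group Theory 27 (2024), 31--59.

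\bibitem[BST]{BST} H. Bradford, J. Schneider and A. Thom, \emph{On the length of non-solutions to equations with constants in some linear groups}, arXiv:2306.15370.

\bibitem[BS]{BS} H. Bradford and A. Sisto, \emph{Non-solutions to mixed equations in acylindrically hyperbolic groups coming from random walks}, arXiv:2504.15456.

\bibitem[De]{De} Y. Derriennic, \emph{Quelques applications du th\'eor\`eme ergodique sous-additif}, Ast\'erisque 74 (1980).

\bibitem[FS]{FS} K. Fujiwara and Z. Sela, \emph{The rates of growth in a hyperbolic group}, Invent. Math. 233 (2023).

\bibitem[GG]{GG} P. Gartside and S. Greenwood, \emph{Brunnian links}, Fund. Math. 193 (2007).

\bibitem[GS]{GS} D. Gruber and A. Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018). Numbering as in arXiv:1408.4488.

\bibitem[Hu]{Hu} M. Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. 10 (2016).

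\bibitem[HO]{HO} M. Hull and D. Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. 216 (2016).

\bibitem[KV]{KV} V. Kaimanovich and A. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

\bibitem[Lo]{Lo} Y. Lodha, \emph{Finitely generated groups with arbitrarily fast MIF growth}, arXiv:2611.21886.

\bibitem[LS]{LS} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MS]{MS} J. Maher and A. Sisto, \emph{Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings}, Int. Math. Res. Not. (2019).

\bibitem[MT1]{MT1} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).

\bibitem[MT2]{MT2} J. Maher and G. Tiozzo, \emph{Random walks, WPD actions, and the Cremona group}, Proc. Lond. Math. Soc. 123 (2021).

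\bibitem[Ol]{Ol} A. Yu. Olshanskii, \emph{Distortion functions for subgroups}, in Geometric group theory down under, de Gruyter, 1999.

\bibitem[Os]{Os} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Ri]{Ri} E. Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982).

\bibitem[Ya]{Ya} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019).

\end{thebibliography}

\end{document}
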